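\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\e}{\epsilon}

\title{Sharp fractional Sobolev inequalities on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed Riemannian manifold $M$ we prove that the embedding of $W^{s,p}(M)$ into $L^{\frac{np}{n-sp}}(M)$ holds with exactly the Euclidean best constant, for all $0<s<1$ and $1\le p<n/s$. When the scalar curvature is positive somewhere, we find all the powers $\alpha\le p$ for which the sharp inequality is true. The problem is reduced to a nonlocal P\'olya-Szeg\H o inequality which only involves level sets of small volume. That inequality is reduced to a resolvent estimate, which we derive from the behavior of the isoperimetric profile near zero. The argument also applies to noncompact manifolds with Ricci curvature bounded below and positive injectivity radius.
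\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout this paper $(M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $n\ge2$, without boundary, with distance $d$ and volume measure $\mu$. We fix $0<s<1$ and $1\le p<n/s$, and we put
\[
q=\frac{np}{n-sp},\qquad \kappa=\frac{n-sp}{p-1},\qquad m=\min\{sp,\kappa\},
\]
with $\kappa=\infty$ if $p=1$. A symmetric kernel $k\ge0$ defines the seminorm
\[
[u]_k=\Big(\int_M\int_M|u(x)-u(y)|^pk(x,y)\,d\mu(x)\,d\mu(y)\Big)^{1/p}.
\]
On $\R^n$ we write $[f]$ for the seminorm with kernel $|x-y|^{-n-sp}$, and $K=K(n,s,p)$ for the least constant such that $\|f\|_q\le K[f]$ on $W^{s,p}(\R^n)$. We say that $I^\alpha$ holds for $k$ if there is $B$ such that
\begin{equation}\label{Ia}\tag{$I^\alpha$}
\|u\|_q^\alpha\le K^\alpha[u]_k^\alpha+B\|u\|_p^\alpha,\qquad u\in L^p(M).
\end{equation}
Our main result concerns the usual Gagliardo seminorm.

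\begin{theorem}\label{main}
Let $M$ be closed, $k=d^{-n-sp}$ and $0<\alpha\le p$. Then $I^\alpha$ holds if
\begin{equation}\label{range}
\frac1\alpha\ge\frac1p+s\Big(\frac12-\frac1m\Big)\qquad\text{and}\qquad (m,\alpha)\ne(2,p).
\end{equation}
If the scalar curvature of $M$ is positive at some point, then \eqref{range} is also necessary.
\end{theorem}

In particular $I^1$ is always true, and so is $I^p$ when $p\le2$. More precisely, $I^p$ holds on all closed $n$-manifolds if and only if $sp<2$ or $n<sp+2(p-1)$. Rescaling a fixed test function in normal coordinates shows that $K$ cannot be replaced by a smaller number.

On $\R^n$ the value of $K$ is known for $p=2$ \cite{lieb} and for $p=1$ \cite{alm,fs}. For general $p>1$, Brasco-Mosconi-Squassina \cite{bms} showed that the extremals decay like $|x|^{-\kappa}$.

For first order Sobolev spaces on closed manifolds, Aubin \cite{aubin} proved the inequality with constant $K+\varepsilon$ and conjectured that $\varepsilon$ can be removed. This became the central question in the first half of the AB program \cite{hebey}. It was answered by Hebey-Vaugon \cite{hv} for $p=2$, by Aubin-Li \cite{al} and Druet \cite{druet99} for $1<p<n$, and by Druet \cite{druet-gd} for $p=1$. Positive scalar curvature limits the possible powers \cite{druet98,fjwx}, and Zhou-Zou \cite{zz} recently found all of them on the round sphere.

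The fractional theory had only reached the first of these stages. Rey-Saintier \cite{rs} obtained the inequality with $K+\varepsilon$ for $p=2$. Tan-Yan-Yang \cite{tyy} obtained it for all $p$, and Tan-Yang \cite{ty} in the presence of symmetries. To our knowledge there was no pair $(s,p)$ for which $\varepsilon=0$ was known on general closed manifolds. Theorem \ref{main} settles this fractional form of Aubin's conjecture.

The papers \cite{tyy,ty} use, up to normalization, the kernel
\[
k_0(x,y)=c_{n,sp}\int_0^\infty H_t(x,y)\,t^{-1-\frac{sp}2}\,dt ,
\]
where $H_t$ is the heat kernel (see also \cite{cfs}). We choose $c_{n,sp}$ so that $k_0=|x-y|^{-n-sp}$ on $\R^n$. For this kernel compactness is not needed. Let $I_M(v)$ be the infimum of the perimeters of sets of volume $v$, and let $I_*(v)=n|B_1|^{\frac1n}v^{\frac{n-1}n}$ be the Euclidean profile. For $0<\gamma\le2$ we consider the condition that, for some $A>0$ and $0<\tau<\mu(M)$,
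\begin{equation}\label{P}\tag{$P_\gamma$}
I_M(v)\ge I_*(v)\big(1-Av^{\gamma/n}\big),\qquad 0<v\le\tau .
\end{equation}
We call $\alpha\in(0,p]$ \emph{$\gamma$-admissible} if
\[
\frac1\alpha\ge\frac1p+s\Big(\frac1\gamma-\frac1m\Big)\qquad\text{and}\qquad(m,\alpha)\ne(\gamma,p).
\]

\begin{theorem}\label{heat}
Suppose that $M$ is stochastically complete and satisfies \eqref{P}. Then $I^\alpha$ holds for $k_0$ whenever $\alpha$ is $\gamma$-admissible, and $I^p$ holds for $k_0$ if $sp=\gamma$. On a closed manifold one can take $\gamma=2$; if moreover the scalar curvature is positive somewhere, then no other $\alpha\le p$ is possible.
\end{theorem}

The two kernels therefore behave differently on the line $sp=2$. Setting formally $s=1$, $\gamma=2$ in Theorem \ref{heat} gives the part $\alpha\le p$ of the list in \cite{zz}. For $p=2$ the theorem says that on every closed manifold
\[
\|u\|_{\frac{2n}{n-2s}}^2\le S_{n,s}\|(-\Delta)^{s/2}u\|_2^2+B\|u\|_2^2,
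\]
where $S_{n,s}$ is Lieb's Euclidean constant.

Condition $(P_2)$ on closed manifolds is due to Druet \cite{druet-pams}. He proved that if the scalar curvature is less than $n(n-1)K_0$, then a set of small volume has at least the perimeter of a ball of equal volume in the space form of curvature $K_0$. On noncompact manifolds with positive injectivity radius, Morpurgo-Nardulli-Qin \cite[Theorem 5]{mnq} proved $(P_1)$ when $|\Ric|$ is bounded. Morpurgo-Qin \cite{mq} proved \eqref{P} for every $\gamma<1$ when $\Ric$ is only bounded below. These results have the following consequence.

\begin{cor}\label{noncompact}
If $\Ric$ is bounded below and the injectivity radius is positive, then $I^1$ holds for $k_0$, for all $s$ and $p$, and $I^p$ holds if $m<1$. If $|\Ric|$ is bounded, then $I^p$ also holds when $sp=1$.
\end{cor}

Our strategy is taken from \cite{mnq}, where the sharp first order inequality is obtained by localizing in \emph{volume} instead of diameter. On sets of small volume the error in \eqref{P} becomes a weight in the P\'olya-Szeg\H o inequality, and the weight is then removed by modifying the symmetrized function, at the price of an $L^p$ term.

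Two things have to be changed in the nonlocal case. The first is that $[u]_k$ depends on the interaction of \emph{pairs} of level sets, so the coarea formula does not relate it to $I_M$. We pass through the resolvent, using a Talenti type inequality \cite{talenti,alt} in the spirit of the B\'erard-Gallot heat kernel comparison (see \cite{berard}). The key estimate, Theorem \ref{resolvent}, has a relative error of order $v^{\gamma/n}$ which is uniform in the spectral parameter. It yields a weighted nonlocal P\'olya-Szeg\H o inequality, Theorem \ref{PS}.

The second is that the weight must be removed without Minkowski's inequality, which would only give $\alpha\le1$. We use two different modifications of the symmetrized function, according to whether $m=sp$ or $m=\kappa$. Euclidean extremals enter only in the counterexamples.

We do not treat powers $\alpha>p$, nor the optimal value of $B$. We also do not know whether \eqref{range} can be enlarged when the scalar curvature is nonpositive.

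\section{Preliminaries}

The letters $c,C$ denote positive constants which never depend on the functions or sets being estimated. We write $B_r$ for the Euclidean ball of radius $r$ about the origin, and $\sigma=sp/2$.

For $u\ge0$ in $L^p(M)$ the decreasing rearrangement and the Schwarz symmetrization are
\[
u^*(v)=\inf\{t\ge0:\mu(\{u>t\})\le v\},\qquad u^\#(x)=u^*(|B_1||x|^n),\quad x\in\R^n .
\]
Let $\F$ be the class of bounded, nonnegative, radially nonincreasing functions in $L^p(\R^n)$. For $f\in\F$ we write $f_x=f(x)=f(|x|)$, and we let $\varrho_f(t)$ be the radius of the ball $\{f>t\}$. Thus $|x|\le\varrho_f(t)\le|y|$ when $f_y<t<f_x$. We have
\begin{equation}\label{radial}
f(r)\le Cr^{-n/p}\|f\|_p,\qquad f(r)\le Cr^{-n/q}\|f\|_q,
\end{equation}
and
\[
[f]^p=\int(f_x-f_y)^p\,d\nu,\qquad d\nu=2\chi_{\{|x|<|y|\}}|x-y|^{-n-sp}\,dx\,dy .
\]

We use the layer cake formula of Almgren-Lieb \cite{alm}. Let $\Pi$ be the measure on $\{0<t'\le t\}$ given by $p(p-1)(t-t')^{p-2}dt\,dt'$ if $p>1$, and by $dt$ on the diagonal if $p=1$. For $0\le t_0<t_1$ and any weight $w\ge0$,
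\begin{equation}\label{Pi}
\int_{\{t_0\le t'\le t<t_1\}}w(t')\,d\Pi=p\int_{t_0}^{t_1}(t_1-t')^{p-1}w(t')\,dt'.
\end{equation}
Taking $w=1$ we obtain, for $u\ge0$,
\begin{equation}\label{cake}
[u]_k^p=2\int Q_k\big(\{u>t\},\{u>t'\}\big)\,d\Pi,\qquad Q_k(E,F)=\int_E\int_{M\setminus F}k .
\end{equation}

For $L\ge0$ we introduce the damped kernel
\[
k_L(x,y)=c_{n,sp}\int_0^\infty e^{-Lt}H_t(x,y)\,t^{-1-\sigma}\,dt .
\]
On $\R^n$ it equals $\Phi(L|x-y|^2)|x-y|^{-n-sp}$, where
\[
\Phi(z)=\frac1{\Gamma(\frac n2+\sigma)}\int_0^\infty e^{-\frac z{4\xi}}\xi^{\frac n2+\sigma-1}e^{-\xi}\,d\xi .
\]
The function $\Phi$ is convex and strictly decreasing, and $\Phi(0)=1$. Since $\frac n2+\sigma>1$, it satisfies $\Phi(z)\ge1-Cz$.

For $\lambda>0$ and $E\subseteq F\subseteq M$ let
\[
\G_\lambda(E,F)=\lambda\int_{M\setminus F}(\lambda-\Delta)^{-1}\chi_E\,d\mu .
\]
The identity $\Gamma(1+\sigma)e^{-Lt}t^{-1-\sigma}=\int_L^\infty(\lambda-L)^\sigma e^{-\lambda t}d\lambda$ gives
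\begin{equation}\label{sub}
Q_{k_L}(E,F)=\frac{c_{n,sp}}{\Gamma(1+\sigma)}\int_L^\infty(\lambda-L)^\sigma\,\G_\lambda(E,F)\,\frac{d\lambda}\lambda .
\end{equation}
For concentric Euclidean balls of volumes $a\le b$, the quantities $\G_\lambda$ and $Q_{k_L}$ will be denoted by $G_\lambda(a,b)$ and $Q^*_L(a,b)$.

The next lemma is proved in the Appendix. Here $S$ is the scalar curvature.

\begin{lemma}\label{kernels}
Let $M$ be closed.

\noindent{\rm(a)} There are $L,C>0$ such that $k_L\le d^{-n-sp}+C$.

\noindent{\rm(b)} If $sp\ge2$, then for $y=\exp_xX$ close to $x$,
\[
k_0(x,y)=d^{-n-sp}\Big(1+\frac{\Ric(X,X)}{12}+\frac{S(x)\,d^2}{12(n+sp-2)}+O(d^3)\Big)+O(1),
\]
and $k_0$ is bounded away from the diagonal.
\end{lemma}

\section{Sobolev inequalities: from weighted energies to the sharp constant}

This section takes place in $\R^n$. Given $0<\gamma\le2$ and $R>0$, let $\theta_R(r)=\min\{(r/R)^\gamma,1\}$. For $f\in\F$ define
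\[
\E_R(f)=\int\big(1-\theta_R(|y|)\big)(f_x-f_y)^p\,d\nu,\qquad \E^*_R(f)=\int\W(x,y)\,d\nu,
\]
where
\begin{equation}\label{W}
\W(x,y)=p\int_{f_y}^{f_x}(f_x-t)^{p-1}\big(1-\theta_R(\varrho_f(t))\big)\,dt\ \ge\ \big(1-\theta_R(|y|)\big)(f_x-f_y)^p .
\end{equation}
Both energies ignore the level sets of volume larger than $|B_R|$.

\begin{theorem}\label{weighted}
If $\alpha$ is $\gamma$-admissible, there is $B$ such that
\[
\|f\|_q^\alpha\le K^\alpha\E_R(f)^{\alpha/p}+B\|f\|_p^\alpha,\qquad f\in\F .
\]
If $sp=\gamma$, the inequality holds with $\alpha=p$ and with $\E_R^*$ in place of $\E_R$.
\end{theorem}

By scaling we may assume that $R=1$, and we drop this subscript. We write $\theta_x=\theta(|x|)$. In the first lemma we multiply $f$ by the weight.

\begin{lemma}\label{multiply}
Let $\beta=\min\{\gamma,sp\}$, and let $f\in\F$ with $\|f\|_q=1$. If $sp\ne\gamma$, then
\[
1\le K^p\E(f)+C\|f\|_p^{\beta/s}.
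\]
If $sp=\gamma$, the same is true with $\E^*$ in place of $\E$.
\end{lemma}

\noindent{\bf Proof.} Let $\eta=\|f\|_p$ and $\tilde f=(1-\theta)f\in\F$. By \eqref{radial}, $f^{q-p}\le C|x|^{-sp}$, so that $\int|x|^{sp}f^q\le C\eta^p$. H\"older's inequality for the probability measure $f^qdx$ gives $\int|x|^\beta f^q\le C\eta^{\beta/s}$. Since $\theta_x\le|x|^\beta$,
\begin{equation}\label{qloss}
K^p[\tilde f]^p\ge\|\tilde f\|_q^p\ge\|\tilde f\|_q^q\ge1-q\int\theta f^q\ge1-C\eta^{\beta/s}.
\end{equation}

It remains to bound $[\tilde f]$ from above. Only pairs $|x|<|y|$ with $|x|<1$ contribute. We have
\[
\tilde f_x-\tilde f_y=(1-\theta_y)(f_x-f_y)+\theta_y\Big(1-\frac{\theta_x}{\theta_y}\Big)f_x,
\qquad 0\le1-\frac{\theta_x}{\theta_y}\le1-\frac{|x|^2}{|y|^2}\le\frac{2|x-y|}{|y|}.
\]
Hence, by convexity,
\begin{equation}\label{convex}
(\tilde f_x-\tilde f_y)^p\le(1-\theta_y)(f_x-f_y)^p+2^p\,\theta_y|y|^{-p}|x-y|^pf_x^p .
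\end{equation}
The integral of $\theta_y|y|^{-p}|x-y|^{p-n-sp}$ over $|x|<|y|\le2|x|$ is at most $C|x|^{\gamma-sp}$, because $s<1$. Its integral over $|y|>2|x|$ is at most $C\int_{|x|}^\infty\theta(r)r^{-1-sp}dr$. If $sp\ne\gamma$, both bounds are at most $C|x|^{\beta-sp}$ for $|x|<1$. Therefore
\[
[\tilde f]^p\le\E(f)+C\int|x|^{\beta-sp}f^p\,dx .
\]
We split the last integral at $|x|=\eta^{1/s}$. The outer part is at most $\eta^{\beta/s}$. The inner part is at most $C\eta^{\beta/s}$, since $f^p\le C|x|^{sp-n}$ by \eqref{radial}. Together with \eqref{qloss} this proves the first statement.

Now let $sp=\gamma$. On $|y|\le2|x|$ we use \eqref{convex} and \eqref{W}, and the error is at most $C\eta^p$. On $|y|>2|x|$ we use $\tilde f_x-\tilde f_y\le(f_x-f_y)+\theta_yf_y\le f_x$ and the mean value theorem, to get
\[
(\tilde f_x-\tilde f_y)^p\le\W(x,y)+pf_x^{p-1}\Big(\theta_yf_y+\int_{f_y}^{f_x}\theta(\varrho_f(t))\,dt\Big).
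\]
In this region the kernel is at most $C|y|^{-n-\gamma}$. Since $t>f_y$ implies $|y|\ge\varrho_f(t)$,
\[
\int_{|y|>2|x|}\Big(\theta_yf_y+\int_{f_y}^{f_x}\theta(\varrho_f(t))\,dt\Big)\frac{dy}{|y|^{n+\gamma}}
\le C\int_1^\infty f(rx)\frac{dr}r+Cf_x .
\]
The $L^p$ norm of the right side is at most $C\eta$, because $\|f(r\,\cdot)\|_p=r^{-n/p}\eta$. H\"older's inequality then gives $[\tilde f]^p\le\E^*(f)+C\eta^p$, and \eqref{qloss} completes the proof. \qed

\medskip
In the second lemma we reduce the increments of $f$ level by level, as is done with the radial derivative in \cite[Theorem 3]{mnq}. The height lost in this way is restored by adding a plateau.

\begin{lemma}\label{compose}
Let $p>1$ and $\gamma<sp$. There are $c_0,C>0$ with the following property. If $0\le\rho<\delta$, $r_j=2^{-j}\delta$ for $j\ge0$, and
\begin{equation}\label{small}
\delta^\kappa\sum_{j:\,r_j>\rho}r_j^{\gamma-\kappa}\le c_0,
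\end{equation}
then for all $f\in\F$
\[
\|f\|_q^p\le K^p(1+C\rho^\gamma)\,\E(f)+C\delta^{-sp}\|f\|_p^p .
\]
\end{lemma}

\noindent{\bf Proof.} The term $j=0$ in \eqref{small} gives $\delta^\gamma\le c_0$, so $\delta$ is as small as we wish. We assume $\delta\le\frac14$ and $\E(f)<\infty$. Let $h=(f-f(\delta))_+$. Then $\E(h)\le\E(f)$. Moreover $[h]<\infty$, since the weight is bounded below for $|y|\le\frac12$, while the pairs with $|y|>\frac12$ contribute at most $C\|h\|_p^p$. Put
\[
D=\int_{\{|y|<4|x|\}}|x|^\gamma(h_x-h_y)^p\,d\nu\le\delta^\gamma[h]^p,\qquad o_j=h(r_{j+1})-h(r_j),
\]
and $\beta=n-sp+\gamma>0$. Restricting the integral to $\frac34r_{j+1}<|x|<r_{j+1}$ and $r_j<|y|<\frac32r_j$, we find
\begin{equation}\label{dyadic}
\sum_jr_j^\beta o_j^p\le CD .
\end{equation}
Since $\gamma<sp$, and $h\le o_0+\dots+o_i$ on $r_{i+1}\le|x|<r_i$,
\[
\int_{\{|y|\ge4|x|\}}|y|^\gamma h_x^p\,d\nu\le C\int|x|^{\gamma-sp}h^p\,dx\le C\sum_i\Big(\sum_{j\le i}2^{-\frac{(i-j)\beta}p}r_j^{\beta/p}o_j\Big)^p\le CD .
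\]
The last step uses Young's inequality for sequences and \eqref{dyadic}. It follows that
\begin{equation}\label{loss}
[h]^p=\E(h)+\int\theta_y(h_x-h_y)^p\,d\nu\le\E(f)+C_1D,
\end{equation}
with $C_1$ independent of $\delta$. Let $\Lambda=C_1+1$, and take $c_0\le1/(2\Lambda)$. Then $[h]^p\le2\E(f)$.

Define
\[
h_1(x)=\int_0^{h(x)}\Big(1-\Lambda\varrho_h(t)^\gamma\chi_{\{\varrho_h(t)>\rho\}}\Big)dt .
\]
For $|x|<|y|$ we have $0\le h_1(x)-h_1(y)\le h_x-h_y$. If $\rho<|x|<\delta$, the upper bound improves to $(1-\Lambda|x|^\gamma)(h_x-h_y)$. Hence
\begin{equation}\label{gain}
[h_1]^p\le[h]^p-\Lambda D+\Lambda\rho^\gamma[h]^p .
\end{equation}
Since $\varrho_h(t)\le r_j$ for $t\ge h(r_j)$, we also have
\[
0\le h-h_1\le T:=\Lambda\sum_{r_j>\rho}r_j^\gamma o_j .
\]
Observe that $(\gamma-\frac\beta p)\frac p{p-1}=\gamma-\kappa$ and $n-sp=\kappa(p-1)$. So H\"older's inequality, \eqref{dyadic} and \eqref{small} give
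\begin{equation}\label{T}
\delta^{n-sp}T^p\le C\Lambda^pc_0^{p-1}D .
\end{equation}

Fix a smooth $\zeta\in\F$ with $\zeta=1$ on $B_2$ and $\zeta=0$ outside $B_3$. Let
\[
\tilde f(x)=h_1(x)+\big(T+f(\delta)\big)\zeta(x/\delta).
\]
Then $\tilde f\ge f$ on $B_\delta$. The second term cancels from $\tilde f_x-\tilde f_y$ when $|x|<|y|\le2\delta$, while $h_1$ vanishes outside $B_\delta$. Treating the pairs with $|y|>2\delta$ separately, we get
\[
[\tilde f]^p\le[h_1]^p+C\delta^{-sp}\|f\|_p^p+C\delta^{n-sp}\big(T^p+f(\delta)^p\big).
\]
By \eqref{radial}, $\delta^{n-sp}f(\delta)^p\le C\delta^{-sp}\|f\|_p^p$. By \eqref{T}, the term containing $T^p$ is at most $D$ if $c_0$ is small. Using \eqref{loss} and \eqref{gain}, the multiples of $D$ cancel and
\[
[\tilde f]^p\le(1+2\Lambda\rho^\gamma)\E(f)+C\delta^{-sp}\|f\|_p^p .
\]
Finally, \eqref{radial} gives $\int_{|x|\ge\delta}f^q\le C(\delta^{-s}\|f\|_p)^q$. Since $p<q$, we conclude that $\|f\|_q^p\le\|\tilde f\|_q^p+C\delta^{-sp}\|f\|_p^p$, and we apply the Euclidean inequality to $\tilde f$. \qed

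\medskip
\noindent{\bf Proof of Theorem \ref{weighted}.} The last statement is contained in Lemma \ref{multiply}. For the first one, let $\|f\|_q=1$ and $\eta=\|f\|_p$. We may assume that $K^p\E(f)\le1$ and that $\eta$ is small, since otherwise the inequality is trivial for large $B$. As $\alpha\le p$, it is then enough to prove
\begin{equation}\label{goal}
1\le K^p\E(f)+C\eta^\alpha .
\end{equation}
Lowering $\gamma$ decreases $\E(f)$. If $\gamma\in\{sp,\kappa\}$, then $\alpha$ remains admissible when $\gamma$ is lowered slightly. So we may assume that $\gamma\notin\{sp,\kappa\}$, and then that $\alpha$ is the largest admissible power.

If $sp<\gamma$, then $\alpha=p$. If $\gamma<sp\le\kappa$, then $\alpha=\gamma/s$. In both cases \eqref{goal} is Lemma \ref{multiply}.

If $\kappa<\gamma<sp$, then \eqref{small} holds with $\rho=0$ and a fixed small $\delta$. Lemma \ref{compose} gives \eqref{goal} with $\alpha=p$.

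If $\gamma<\kappa<sp$, then \eqref{small} holds with $\delta=c\rho^{1-\gamma/\kappa}$, for a fixed small $c$ and all small $\rho$. We choose $\rho^\gamma=\eta^\alpha$ and obtain
\[
1\le K^p\E(f)+C\eta^\alpha+C\eta^{\,p-\alpha sp(\frac1\gamma-\frac1\kappa)} .
\]
The last exponent is equal to $\alpha$. (The passage from a family of almost sharp inequalities to a sharp one with a lower power is also used in \cite{zz}.) \qed

\section{From resolvent estimates to a nonlocal P\'olya-Szeg\H o inequality}

Given $\tau>0$ and $0<\gamma\le2$, let $\omega(v)=(v/\tau)^{\gamma/n}$. We consider the estimate
\begin{equation}\label{R}
\G_\lambda(E,F)\ge\frac{G_{(1+\omega(b))\lambda}(a,b)}{1+4\omega(b)},
\end{equation}
for all $\lambda>0$ and all $E\subseteq F\subseteq M$ with $a=\mu(E)>0$ and $b=\mu(F)\le\tau/2$.

\begin{theorem}\label{PS}
Assume \eqref{R}. For every $L\ge0$ there is $R>0$ such that
\[
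[u]_{k_L}^p\ge\E_R(u^\#)
\]
for all bounded $u\ge0$ in $L^p(M)$. If $L=0$, then $\E_R$ can be replaced by $\E_R^*$.
\end{theorem}

\noindent{\bf Proof.} Let $b\le\tau/2$ and $\omega=\omega(b)\le1$. We insert \eqref{R} in \eqref{sub}, and take $(1+\omega)\lambda$ as the new variable. Since $(1+\omega)L\le2L$, the result is
\[
Q_{k_L}(E,F)\ge\frac{(1+\omega)^{-\sigma}}{1+4\omega}\,Q^*_{2L}(a,b)\ge\big(1-(4+\sigma)\omega\big)_+Q^*_{2L}(a,b).
\]
If $b>\tau/2$, then $\omega(b)>\frac12$ and the last factor in parentheses vanishes. Define $R$ by $(4+\sigma)\omega(|B_R|)=1$. Then, for all $E\subseteq F$ with $\mu(F)=|B_r|$,
\begin{equation}\label{pair}
Q_{k_L}(E,F)\ge\big(1-\theta_R(r)\big)\,Q^*_{2L}\big(\mu(E),\mu(F)\big).
\end{equation}

Let $f=u^\#$. We apply \eqref{pair} to the level sets in \eqref{cake}, write $Q^*_{2L}$ as a double integral, and use Tonelli's theorem and \eqref{Pi}. This gives
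\[
[u]_{k_L}^p\ge\int\W(x,y)\,\Phi\big(2L|x-y|^2\big)\,d\nu ,
\]
which is the assertion for $L=0$. For $L>0$ and $|x|<|y|\le R$ we have
\[
\Phi(2L|x-y|^2)\ge1-CL|y|^2\ge1-CLR^{2-\gamma}|y|^\gamma .
\]
Together with \eqref{W}, this proves the assertion with a smaller $R$. \qed

\begin{rk}
With $E=F$ and $L=0$, \eqref{pair} is a fractional isoperimetric inequality. The fractional perimeter $Q_{k_0}(E,E)$ is at least $1-C\mu(E)^{\gamma/n}$ times that of a Euclidean ball of the same volume.
\end{rk}

\section{From isoperimetric profile expansions to resolvent estimates}

In this section we prove the following.

\begin{theorem}\label{resolvent}
If $M$ is stochastically complete and satisfies \eqref{P}, then \eqref{R} holds for some $\tau>0$.
\end{theorem}

After decreasing $\tau$, we can put \eqref{P} in the form
\begin{equation}\label{P'}
I_M(v)^{-2}\le\big(1+\omega(v)\big)I_*(v)^{-2},\qquad 0<v\le\tau .
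\end{equation}

We first compute $G_\lambda$. The equation $w''=\lambda I_*^{-2}w$ on $(0,\infty)$ has a solution $\varphi_\lambda(v)=v\sum_{j\ge0}c_jv^{2j/n}$, with $c_0=1$ and $c_j>0$. A second solution is
\[
\psi_\lambda(v)=\varphi_\lambda(v)\int_v^\infty\varphi_\lambda^{-2}.
\]
Since $\varphi_\lambda(v)/v$ increases from the value $1$, we have
\begin{equation}\label{ode}
\varphi_\lambda'\psi_\lambda-\varphi_\lambda\psi_\lambda'=1,\qquad\varphi_\lambda(v)\ge v,\qquad\varphi_\lambda(v)\psi_\lambda(v)\le v .
\end{equation}
Thus $\psi_\lambda$ is positive, bounded and convex, and hence nonincreasing. Also $\psi_\lambda(0^+)=1$ and $\psi_\lambda(v)=\psi_1(\lambda^{n/2}v)$.

Let $E\subset\R^n$ be a ball of volume $a$, and $u=\lambda(\lambda-\Delta)^{-1}\chi_E$. Let $Y(v)$ be the integral of $\chi_E-u$ over the concentric ball of volume $v$. Viewing $u$ as a function of $v$, the divergence theorem gives $-I_*^2\,du/dv=\lambda Y$. Therefore
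\begin{equation}\label{exact}
-Y''+\lambda I_*^{-2}Y=\delta_a .
\end{equation}
Since $Y$ is bounded and $Y(0)=0$, it equals $\varphi_\lambda(\min\{a,v\})\psi_\lambda(\max\{a,v\})$. As $\int u=a$, we conclude that
\begin{equation}\label{G}
G_\lambda(a,b)=Y(b)=\varphi_\lambda(a)\psi_\lambda(b),\qquad a\le b .
\end{equation}

On $M$, equation \eqref{exact} is replaced by an inequality of Talenti's type, whose proof is recalled in the Appendix.

\begin{prop}\label{talenti}
Let $M$ be stochastically complete and assume \eqref{P'}. Let $0<a=\mu(E)<\tau$, $u=\lambda(\lambda-\Delta)^{-1}\chi_E$ and
\[
Y(v)=\min\{v,a\}-\int_0^vu^*,\qquad V=\lambda(1+\omega)I_*^{-2}.
\]
Then $Y$ is nonnegative and Lipschitz, $Y(0)=0$, and $-Y''+VY\ge\delta_a$ as measures on $(0,\tau)$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{resolvent}.} Let $u,Y,V$ be as in Proposition \ref{talenti}. Since $\int_Mu=a\le b$,
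\[
\G_\lambda(E,F)=a-\int_Fu\,d\mu\ge Y(b).
\]
Put $\lambda'=(1+\omega(b))\lambda$, $V_0=\lambda'I_*^{-2}$, $\varphi=\varphi_{\lambda'}$ and $\psi=\psi_{\lambda'}$. Then $V\le V_0$ on $(0,b]$, and $V\le(1+\omega)V_0$ on $[b,\tau]$.

Define $w=\varphi/\varphi(b)$ on $[0,b]$. On $[b,\tau]$ let $w$ minimize $\int_b^\tau(w'^2+Vw^2)$ subject to $w(b)=1$ and $w(\tau)=0$. Then $w\ge0$, $w'(\tau)\le0$, and the minimum is $-w'(b^+)$. Moreover
\[
-w''+Vw\le N\delta_b,\qquad N=\frac{\varphi'(b)}{\varphi(b)}-w'(b^+).
\]
Integrating by parts twice,
\begin{equation}\label{dual}
\frac{\varphi(a)}{\varphi(b)}=w(a)\le\int_0^\tau w\,(-Y''+VY)\le NY(b)+Y(\tau)w'(\tau)\le NY(b).
\end{equation}

To estimate $N$ we use the competitor $\zeta\psi/\psi(b)$, where $\zeta(v)=(\tau-v)/(\tau-b)$. Since $\psi''=V_0\psi$ and $b\le\tau/2$,
\[
\int_b^\tau\Big(\big((\zeta\psi)'\big)^2+V_0\zeta^2\psi^2\Big)=-\psi(b)\psi'(b)+\int_b^\tau\zeta'^2\psi^2\le-\psi(b)\psi'(b)+\frac2\tau\psi(b)^2 .
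\]
Next, $V_0\psi^2\le(\psi\psi')'$ and $\psi\psi'\le0$, while $\omega$ is increasing and concave. Hence
\[
\int_b^\tau\omega V_0\psi^2\le-\omega(b)\psi(b)\psi'(b)-\int_b^\tau\omega'\psi\psi'
\le-\omega(b)\psi(b)\psi'(b)+\frac12\omega'(b)\psi(b)^2 .
\]
Adding these bounds and using \eqref{ode}, we find
\[
N\varphi(b)\psi(b)\le1+\omega(b)+\frac{2b}\tau+\frac12b\,\omega'(b)\le1+4\omega(b).
\]
By \eqref{dual}, $Y(b)\ge\varphi(a)\psi(b)/(1+4\omega(b))$. In view of \eqref{G}, this is \eqref{R}. \qed

\section{The effect of positive scalar curvature}

\begin{theorem}\label{fail}
Let $M$ be closed, with $S(x_0)>0$ for some $x_0$. Suppose that $\alpha\in(0,p]$ is not $2$-admissible. Then $I^\alpha$ fails for $k=d^{-n-sp}$. If $sp\ne2$, it also fails for $k=k_0$.
\end{theorem}

The hypothesis forces $m\ge2$, so that $sp\ge2$ and $p>2$. In this section $k$ is either $d^{-n-sp}$, or $k_0$ with $sp>2$. We begin with the unit sphere. Fix a small $r_0>0$, and for $f\in\F$ let
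\[
\M(f)=\iint_{|x|<|y|<r_0}(f_x-f_y)^p\,|y|^{2-n-sp}\,dx\,dy .
\]

\begin{lemma}\label{sphere}
Let $f\in\F$ vanish outside $B_{r_0}$, with $[f]<\infty$. Let $\bar u$ be the nonincreasing function of the distance from a pole of $\mathbb S^n$ such that $\bar u^\#=f$. Then
\[
[\bar u]_k^p\le[f]^p-c\,\M(f)+C\|f\|_p^p .
\]
\end{lemma}

\noindent{\bf Proof.} Let $I(v)$ be the perimeter of a cap of volume $v$. From $\sin^nr=n\int_0^r\sin^{n-1}t\cos t\,dt$ one sees that $I^{-2}\ge(1+cv^{2/n})I_*^{-2}$ on $(0,|\mathbb S^n|)$.

Let $E\subseteq F$ be concentric caps of volumes $a\le b\le|B_{r_0}|$. The computation leading to \eqref{exact} now gives a function $Y\ge0$ which vanishes at $0$ and at $|\mathbb S^n|$, and satisfies
\[
-Y''+\lambda I^{-2}Y=\delta_a,\qquad Y(b)=\G_\lambda(E,F).
\]
We multiply this equation by $\varphi_\lambda(\min\{b,v\})\psi_\lambda(\max\{b,v\})$ and integrate by parts. The boundary term at $|\mathbb S^n|$ is nonnegative, so
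\[
G_\lambda(a,b)\ge Y(b)+c\lambda\int_b^{2b}v^{2/n}I_*(v)^{-2}\,G_\lambda(b,v)\,Y(v)\,dv .
\]
Suppose that $1\le\lambda b^{2/n}\le2$ and $b\le v\le2b$. Then $G_\lambda(b,v)\ge b\,\psi_\lambda(2b)\ge cb$. The sphere satisfies $(P_2)$, so for small $r_0$ Theorem \ref{resolvent} gives $Y(v)\ge\frac15a\,\psi_{2\lambda}(2b)\ge ca$. Thus $G_\lambda(a,b)-Y(b)$ is at least $c\,a\,b^{2/n}$ for these $\lambda$, and it is nonnegative for all $\lambda$. By \eqref{sub},
\begin{equation}\label{capgain}
Q_{k_0}(E,F)+c\,a\,b^{\frac{2-sp}n}\le Q_0^*(a,b).
\end{equation}

If $sp>2$, then $a\,b^{(2-sp)/n}$ is a constant multiple of the integral of $|y|^{2-n-sp}$ over the set where $|B_{|x|}|<a$ and $|B_{|y|}|>b$. So \eqref{cake} and \eqref{capgain} prove the lemma for $k_0$.

For all $sp\ge2$, \eqref{capgain} gives $[\bar u]_{k_0}\le[f]$. On the sphere, Lemma \ref{kernels}(b) implies that
\[
d^{-n-sp}\le k_0-c\,d^{2-n-sp}+C .
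\]
Under the volume preserving radial map from $B_{r_0}$ to a cap, two points with $|x|<|y|$ go to points at distance at most $C|y|$. Hence the middle term contributes at most $-c\,\M(f)$, and the lemma follows for $d^{-n-sp}$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{fail}.} Rescaling $g$, we may assume that $S(x_0)=n(n-1)$.

By \cite[Theorem 1.1]{bms} there is a radially nonincreasing extremal $U$ on $\R^n$, with
\[
\|U\|_q=K[U]=1,\qquad c(1+r)^{-\kappa}\le U(r)\le C(1+r)^{-\kappa}.
\]
For $\e\ll\delta\le r_0/2$ let
\[
U_\e(x)=\e^{-n/q}U(x/\e),\qquad f=(U_\e-U_\e(\delta))_+ .
\]
Clearly $K[f]\le1$. Since $\kappa(q-1)>n$, for all $r>0$ we have
\begin{equation}\label{trunc}
1-\|(U_\e-U_\e(r))_+\|_q^q\le q\,U_\e(r)\int U_\e^{q-1}\le C(\e/r)^\kappa .
\end{equation}
Since $n-p\kappa=sp-\kappa$, for $r\ge\e$ we have
\begin{equation}\label{mass}
r^{-sp}\int_{B_r}U_\e^p\le C(\e/r)^m\,\ell(r),\qquad
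\ell(r)=\begin{cases}\log(2r/\e)&\text{if }\kappa=sp,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Choose $N_0$ with $U(N_0r)\le U(r)/2$ for $r\ge1$. Then $f_x-f_y\ge U_\e(x)/2$ whenever $\e\le|x|\le\delta/N_0$ and $|y|\ge N_0|x|$. Hence
\begin{equation}\label{moment}
\M(f)\ge c\,\e^\kappa\int_\e^{\delta/N_0}r^{sp-\kappa-1}\int_{N_0r}^{r_0}t^{1-sp}\,dt\,dr .
\end{equation}

Let $\bar u$ be as in Lemma \ref{sphere}. Let $u$ be the function on $M$ which has, in normal coordinates at $x_0$, the same expression as $\bar u$ in normal coordinates at its pole. With $r=\max\{|x|,|y|\}$, we have
\begin{gather*}
\sqrt{|g|(x)}=1-\tfrac16\Ric(x,x)+O(|x|^3),\\
d(x,y)^2=|x-y|^2-\tfrac13\operatorname{Rm}(x,y,y,x)+O(r^3|x-y|^2).
\end{gather*}
Using also Lemma \ref{kernels}(b), we get for either kernel
\[
k(x,y)\sqrt{|g|(x)|g|(y)}=|x-y|^{-n-sp}\big(1+P(x,y)+O(r^3)\big)+O(1).
\]
Here $P=O(r^2)$ depends linearly on the curvature tensor at $x_0$, and it is invariant under a simultaneous rotation of $x$, $y$ and that tensor.

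Since $u$ is radial, the contribution of $P$ to $[u]_k^p$ is an $O(n)$-invariant linear function of the curvature tensor. It thus depends only on $S(x_0)$, and is the same on $M$ and on $\mathbb S^n$. The same holds for the quadratic term in $\|u\|_q^q$. Pairs with one point outside the coordinate ball contribute $O(\|f\|_p^p)$. The radial map between $B_{r_0}$ and the cap is bi-Lipschitz, so the cubic errors are bounded by a multiple of
\[
Z=\int_{\{|y|<r_0\}}|y|^3(f_x-f_y)^p\,d\nu+\int|x|^3f^q\,dx .
\]
Lemma \ref{sphere} and \eqref{trunc} now give
\begin{equation}\label{deficit}
\|u\|_q^p-K^p[u]_k^p\ge c\,\M(f)-C\big((\e/\delta)^\kappa+\|f\|_p^p+Z\big).
\end{equation}

To estimate $Z$, let $r\ge\e$ and $t=U_\e(r/2)$, and write $U_\e=(U_\e-t)_++\min\{U_\e,t\}$. The first term contributes at most $Cr^{-sp}\int_{B_r}U_\e^p$ to the energy on $\{|y|>r\}$. For the second, the inequality $(\xi+\xi')^p\ge\xi^p+\xi'^p$ for $\xi,\xi'\ge0$, the Euclidean inequality and \eqref{trunc} give
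\[
[\min\{U_\e,t\}]^p\le[U_\e]^p-[(U_\e-t)_+]^p\le C(\e/r)^\kappa .
\]
Also $\int_{|x|>r}U_\e^q\le C(\e/r)^\kappa$. Since $f_x-f_y\le U_\e(x)-U_\e(y)$ for $|x|<|y|$, we deduce from \eqref{mass} that
\begin{equation}\label{Z}
Z\le C\e^3+C\int_\e^{r_0}r^2(\e/r)^m\ell(r)\,dr .
\end{equation}

\emph{The case $m>2$.} Here $\alpha>\alpha_*$, where $\frac1{\alpha_*}=\frac1p+s(\frac12-\frac1m)$. As in \cite{zz} we let the support shrink, taking $\delta=N\e^{1-2/\kappa}$ with $N$ fixed. For small $\e$, \eqref{moment} gives $\M(f)\ge c\e^2$ with $c$ independent of $N$. We have $(\e/\delta)^\kappa=N^{-\kappa}\e^2$, and $Z=o(\e^2)$ by \eqref{Z}. By \eqref{mass},
\[
\|f\|_p^p\le C\e^{sp}(\delta/\e)^{sp-m}\ell(\delta)\le C_N\,\e^{2p/\alpha_*}\log(1/\e).
\]
Thus $\|f\|_p^\alpha$ and $\|f\|_p^p$ are $o(\e^2)$. If $N$ is large, the right side of \eqref{deficit} is at least $c\,\M(f)$, with a smaller $c$.

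\emph{The case $m=2$.} Here $\alpha=p$, and we take $\delta=r_0/2$. By \eqref{mass} and \eqref{Z}, the three error terms in \eqref{deficit} are $O(\e^2\ell(r_0))$. In each of the cases $sp=2<\kappa$, $\kappa=2<sp$ and $sp=\kappa=2$, \eqref{moment} gives
\[
\M(f)\ge c\,\e^2\ell(r_0)\log(1/\e).
\]
Again the right side of \eqref{deficit} is at least $c\,\M(f)$ for small $\e$.

In both cases $\|u\|_q\to1$ and $\|u\|_p^\alpha\le C\|f\|_p^\alpha=o(\M(f))$. By concavity of $t\mapsto t^{\alpha/p}$ we have $\|u\|_q^\alpha-K^\alpha[u]_k^\alpha\ge c\,\M(f)$. Letting $\e\to0$, we see that $I^\alpha$ is false for every $B$. \qed

\section{Proof of Theorems \ref{main} and \ref{heat}}

Replacing $u$ by $\min\{|u|,j\}$ does not increase $[u]_k$ or $\|u\|_p$. By monotone convergence we may therefore assume that $u$ is bounded and nonnegative, so that $u^\#\in\F$.

The inequalities of Theorem \ref{heat} follow by combining Theorem \ref{resolvent}, Theorem \ref{PS} with $L=0$, and Theorem \ref{weighted}.

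A closed manifold is stochastically complete, and it satisfies $(P_2)$ by \cite{druet-pams}. So the same three theorems give $I^\alpha$ for $k_L$, for every $L\ge0$ and every $\alpha$ as in \eqref{range}. With $L$ as in Lemma \ref{kernels}(a) and $k=d^{-n-sp}$ we have $[u]_{k_L}^p\le[u]_k^p+C\|u\|_p^p$. Since $\alpha\le p$, this implies $[u]_{k_L}^\alpha\le[u]_k^\alpha+C\|u\|_p^\alpha$, and $I^\alpha$ holds for $k$.

The necessity statements in both theorems are Theorem \ref{fail}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{noncompact}.} A lower Ricci bound implies stochastic completeness \cite{yau}. By \cite{mq}, or by \cite{druet-pams} if $M$ is compact, \eqref{P} holds for all $\gamma<1$. If $\gamma>s$, then $\alpha=1$ is $\gamma$-admissible, because $m\le sp$. If $m<\gamma<1$, then $\alpha=p$ is $\gamma$-admissible. If $|\Ric|$ is bounded, we can take $\gamma=1$ by \cite{mnq}. In each case Theorem \ref{heat} applies. \qed

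\section{Appendix}

\noindent{\bf Proof of Proposition \ref{talenti}.} We have $u\in W^{1,2}(M)\cap C^1(M)$ and $0\le u\le1$. Stochastic completeness gives $\int_Mu=a$. Hence $Y$ is nonnegative and Lipschitz.

Let $J=(1+\omega)^{-1/2}I_*$, so that $J\le I_M$ on $(0,\tau]$. Take $0<v_1<v_2\le\tau$, let $t_i=u^*(v_i)$, and suppose that $t_1>t_2$. The set $\Omega=\{t_2<u<t_1\}$ has measure at most $v_2-v_1$. For $t_2<t<t_1$, the measure of $\{u>t\}$ lies in $[v_1,v_2]$. By the coarea formula and the Cauchy-Schwarz inequality,
\[
(t_1-t_2)^2\min_{[v_1,v_2]}J^2\le\Big(\int_\Omega|\nabla u|\Big)^2\le(v_2-v_1)\int_\Omega|\nabla u|^2 .
\]
Testing the equation $-\Delta u=\lambda(\chi_E-u)$ with $\min\{(u-t_2)_+,t_1-t_2\}$ gives
\[
\int_\Omega|\nabla u|^2=\lambda\int_{t_2}^{t_1}\int_{\{u>t\}}(\chi_E-u)\,d\mu\,dt\le\lambda(t_1-t_2)\max_{[v_1,v_2]}Y .
\]
It follows that $u^*$ is locally Lipschitz on $(0,\tau]$, and that $-(u^*)'\le\lambda J^{-2}Y=VY$ almost everywhere. Since $-Y''=\delta_a+(u^*)'$, the proof is complete. \qed

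\medskip
\noindent{\bf Proof of Lemma \ref{kernels}.} Let $W_t=(4\pi t)^{-n/2}e^{-d^2/4t}$. We use the Minakshisundaram-Pleijel expansion \cite{bgm}. There are $d_0>0$ and smooth functions $A_j$ on $\{d\le d_0\}$ such that, for every $N$,
\[
H_t=W_t\sum_{j=0}^NA_jt^j+O(t^{N+1-\frac n2}),\qquad d\le d_0,\quad0<t\le1 .
\]
Here $A_0=1+\frac1{12}\Ric(X,X)+O(d^3)$ and $A_1=\frac16S(x)+O(d)$. Moreover $H_t=O(t^N)$ for $d\ge d_0$ and $t\le1$, and $H_t$ is bounded for $t\ge1$. In particular every $k_L$ is bounded away from the diagonal. We fix $N\ge\frac n2+\sigma$.

(a) The expansion gives $C_2>0$ such that, for all $t>0$ and all $x,y$,
\[
H_t\le(1+C_2d^2)e^{C_2t}W_t+C_2t^{1+\sigma}.
\]
Hence, for $L>C_2+1$,
\[
k_L\le(1+C_2d^2)\,\Phi\big((L-C_2)d^2\big)\,d^{-n-sp}+C .
\]
By convexity, $\Phi(z)\le1-(1-\Phi(1))z$ for $0\le z\le1$. Choose $L$ so large that $(1-\Phi(1))(L-C_2)\ge C_2$. Then the coefficient of $d^{-n-sp}$ is at most $1$ when $(L-C_2)d^2\le1$. For larger $d$ the kernel $k_L$ is bounded.

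(b) Since $n>sp\ge2$, we have $n+sp>4$. For $j=0,1,2$ the integrals $c_{n,sp}\int_0^\infty t^jW_t\,t^{-1-\sigma}dt$ are therefore equal to
\[
d^{-n-sp},\qquad\frac{d^{2-n-sp}}{2(n+sp-2)},\qquad C\,d^{4-n-sp}.
\]
For $t\le1$ the terms with $j\ge2$ are $O(t^2W_t)$. The remainder and the range $t\ge1$ contribute $O(1)$. Integrating the expansion gives the result. \qed

\begin{thebibliography}{99}

\bibitem{alm} F. J. Almgren, E. H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. 2 (1989), 683--773.

\bibitem{alt} A. Alvino, P.-L. Lions, G. Trombetti, \emph{Comparison results for elliptic and parabolic equations via Schwarz symmetrization}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 37--65.

\bibitem{aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{al} T. Aubin, Y. Y. Li, \emph{On the best Sobolev inequality}, J. Math. Pures Appl. 78 (1999), 353--387.

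\bibitem{berard} P. B\'erard, \emph{Spectral geometry: direct and inverse problems}, Lecture Notes in Math. 1207, Springer, 1986.

\bibitem{bgm} M. Berger, P. Gauduchon, E. Mazet, \emph{Le spectre d'une vari\'et\'e riemannienne}, Lecture Notes in Math. 194, Springer, 1971.

\bibitem{bms} L. Brasco, S. Mosconi, M. Squassina, \emph{Optimal decay of extremals for the fractional Sobolev inequality}, Calc. Var. Partial Differential Equations 55 (2016), Art. 23.

\bibitem{cfs} M. Caselli, E. Florit-Simon, J. Serra, \emph{Fractional Sobolev spaces on Riemannian manifolds}, Math. Ann. 390 (2024), 6249--6314.

\bibitem{druet98} O. Druet, \emph{Optimal Sobolev inequalities of arbitrary order on compact Riemannian manifolds}, J. Funct. Anal. 159 (1998), 217--242.

\bibitem{druet99} O. Druet, \emph{The best constants problem in Sobolev inequalities}, Math. Ann. 314 (1999), 327--346.

\bibitem{druet-gd} O. Druet, \emph{Isoperimetric inequalities on compact manifolds}, Geom. Dedicata 90 (2002), 217--236.

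\bibitem{druet-pams} O. Druet, \emph{Sharp local isoperimetric inequalities involving the scalar curvature}, Proc. Amer. Math. Soc. 130 (2002), 2351--2361.

\bibitem{fjwx} R. L. Frank, T. Jin, H.-Y. Wang, J. Xiong, \emph{Sharp Sobolev inequalities under first moment constraints}, arXiv:2610.20001.

\bibitem{fs} R. L. Frank, R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{hebey} E. Hebey, \emph{Nonlinear analysis on manifolds: Sobolev spaces and inequalities}, Courant Lecture Notes in Math. 5, 1999.

\bibitem{hv} E. Hebey, M. Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 57--93.

\bibitem{lieb} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

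\bibitem{mnq} C. Morpurgo, S. Nardulli, L. Qin, \emph{Sharp Sobolev inequalities on noncompact Riemannian manifolds with bounded Ricci curvature}, arXiv:2602.06648.

\bibitem{mq} C. Morpurgo, L. Qin, \emph{Sharp Sobolev and Moser-Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below}, arXiv:2602.09677.

\bibitem{rs} C. Rey, N. Saintier, \emph{Non-local equations and optimal Sobolev inequalities on compact manifolds}, arXiv:2209.12357.

\bibitem{talenti} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{tyy} H. Tan, Z. Yan, Z. Yang, \emph{Sharp fractional Sobolev embeddings on closed manifolds}, arXiv:2512.18770.

\bibitem{ty} H. Tan, Z. Yang, \emph{Improved fractional Sobolev embeddings on closed Riemannian manifolds under isometric group actions}, arXiv:2603.28451.

\bibitem{yau} S.-T. Yau, \emph{On the heat kernel of a complete Riemannian manifold}, J. Math. Pures Appl. 57 (1978), 191--201.

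\bibitem{zz} Y. Zhou, W. Zou, \emph{Sharp Sobolev inequalities on the sphere: optimal powers and remainder estimates}, arXiv:2611.41329.

\end{thebibliography}

\end{document}
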